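# Quantum magnetism with hot molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar molecules pinned in a lattice realize a dipolar XXZ model whose dynamics is usually computed by approximations without error control. We remove the pinning and solve the model at high motional temperature. For $N$ molecules following classical thermal paths in a three-dimensional box, we prove that the motion-averaged spin state converges to a density matrix that is known in closed form and does not depend on the temperature. The error bound holds for all XXZ couplings, and for few-spin observables it depends on $N$ only logarithmically. The solution gives the Ramsey contrast exactly and shows which quantum correlations survive. Entanglement across every bipartition persists at arbitrarily high temperature. Spin squeezing has a sharp threshold, which a gas in equilibrium approaches in a thin slab but never crosses. A gas that is hotter along the field than across it can be squeezed by an arbitrarily large factor.

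**Contents:** I. Introduction. II. Quantum magnetism with moving molecules. III. Derivation of the high-temperature dynamics. IV. Dynamical probes of the hot gas. V. Future prospects. VI. Conclusions.

## I. Introduction

The observation of spin exchange between KRb molecules in an optical lattice [1] showed that quantum magnetism does not require quantum degeneracy. Dipolar interactions couple rotational states directly [2,3], so a well-prepared spin state evolves coherently even when the motional entropy is large. Wall, Hazzard and Rey [4] derived the resulting XXZ model for pinned molecules and reviewed its dynamics. They explained by a scaling argument why the coherence time varies inversely with density. Their quantitative tool was a cluster expansion [5] whose convergence is hard to assess. They also asked how much correlated quantum behavior remains at elevated temperatures when spin and motion decouple.

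Experiments have since released the molecules. Mean-field shifts and collisional loss of Ramsey contrast have been measured in two-dimensional gases [6,7], and dipolar dephasing has been studied in a thermal gas of polyatomic molecules [8]. These systems are described by spin models that neglect collisions [9], by modeling based on two-body scattering [8,10], or by truncated Wigner simulations [8].

Several older ideas bear on the problem. The impact theory of line broadening predicts a temperature-independent width for resonant $1/r^3$ interactions [11–13]. It assumes independent binary collisions and concerns a line shape rather than a many-body state. For nuclear spins in nanocavities, fast motion is taken to replace every coupling by its shape-dependent spatial average [14], which gives a solvable and purely unitary model [15]. Spin gases with classical motion have been analyzed for commuting interactions [16], and quantum Kac models postulate a Poisson stream of collisions [17].

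Here we start from the noncommuting dipolar Hamiltonian, with its singular core and nonsummable tail, and derive the full $N$-spin state at high temperature with an explicit error bound. We assume neither independent collisions nor an averaged Hamiltonian. Collisional dephasing and shape-dependent twisting appear together, with a ratio fixed by geometry. To our knowledge this state, its error bound, and the resulting squeezing threshold are new. Within the classical-path model, they answer the question of Ref. [4].

Section II defines the model and states the main result, and Sec. III proves it. Section IV extracts the contrast, entanglement and squeezing. Section V describes limitations and open directions, and Sec. VI concludes.

## II. Quantum magnetism with moving molecules

We first specify the spins and their motion (Sec. II A). We then give the high-temperature state (Sec. II B) and explain its form (Sec. II C).

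### A. Effective magnetism in a gas

Each molecule carries a spin-1/2 encoded in two rotational states. With $\hbar=1$, the Hamiltonian of Refs. [3,4] along trajectories $\mathbf x_i(t)$ is

$$
H(t)=\sum_{i<j}K\big(\mathbf x_i(t)-\mathbf x_j(t)\big)\,h_{ij},\qquad K(\mathbf r)=\frac{1-3\cos^2\theta}{r^3},\tag{1}
$$

$$
h_{ij}=J_\perp(S_i^xS_j^x+S_i^yS_j^y)+J_zS_i^zS_j^z+W(S_i^z+S_j^z).\tag{2}
$$

Here $\theta$ is measured from the field axis $z$. We have dropped the spin-independent term, which gives only a global phase. The $W$ term vanishes in zero electric field, but otherwise it must be kept when molecules move. We write

$$
\delta=J_z-J_\perp,\qquad J=|J_\perp|+|J_z|+|W|>0 .
$$

The molecules occupy a box $\Lambda$ with sides $L_x,L_y,L_z$ along the coordinate axes. Its volume is $V=L^3$, and the density is $n=N/V$. The molecules move independently of each other and of their spins, flying freely and reflecting specularly at the walls.

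At Poisson times of rate $\nu_0v/L$, a thermostat redraws a molecule's velocity from a Maxwell distribution with temperatures $T_x,T_y,T_z>0$. Here $v$ is the root-mean-square speed and $\nu_0>0$ is fixed. The motion is stationary, and thermal equilibrium is the case $T_x=T_y=T_z$.

We study the spin state $\bar\rho(t)$ averaged over trajectories, which is the state sampled by repeated experiments. The small parameter is

$$
\epsilon=nJL/v,\tag{3}
$$

the time to cross the box divided by the interaction time $1/(nJ)$. Raising the temperatures at fixed ratios sends $\epsilon$ to zero.

### B. The high-temperature state

The geometry enters through two numbers in $(0,1)$:

$$
\mathcal D=\frac1V\int\frac{d^3k}{(2\pi)^3}\,\frac{k_z^2}{k^2}\,\Big|\int_\Lambda e^{i\mathbf k\cdot\mathbf x}d^3x\Big|^2,\qquad q=\mathbb E\sin^2\alpha .\tag{4}
$$

The first is the demagnetizing factor of the box. It equals $1/3$ for a cube and approaches $1$ for a thin slab normal to $z$. In the second, $\alpha$ is the angle between $z$ and the relative velocity of two molecules. In equilibrium $q=2/3$.

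For real $a$ and spin labels $\sigma_i=\pm1$, define

$$
\psi(a)=\frac{2\pi}{V}\Big[i(2\mathcal D-q)\,a-q\,|a|\Big],\qquad E(\sigma_i,\sigma_j)=\frac\delta4\sigma_i\sigma_j+\frac W2(\sigma_i+\sigma_j).\tag{5}
$$

Given an initial state $\rho_0$, define $\rho_\infty(t)$ in the $S^z$ basis by

$$
\langle\sigma|\rho_\infty(t)|\sigma'\rangle=\langle\sigma|\rho_0|\sigma'\rangle\,\exp\Big[t\sum_{i<j}\psi\big(E(\sigma_i',\sigma_j')-E(\sigma_i,\sigma_j)\big)\Big].\tag{6}
$$

**Theorem.** Let $N\ge2$ and $\epsilon\le1$, and let $\rho_0$ commute with all permutations of the spins. Put

$$
\tau=nJt,\qquad \eta=\big[\epsilon^{1/2}+(\epsilon/N)^{1/3}\big]\ln^2(eN/\epsilon).
$$

There is a constant $C$, depending only on the aspect ratios of the box, the temperature ratios and $\nu_0$, such that for all $t\ge0$

$$
\|\bar\rho(t)-\rho_\infty(t)\|_1\le CN^2(1+\tau)\,\eta .\tag{7}
$$

The reduced states of any set $I$ of $k$ molecules obey

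$$
\|\bar\rho_I(t)-\rho_{\infty,I}(t)\|_1\le e^{Ck(1+\tau)}\,\eta .\tag{8}
$$

Equation (7) controls the entire state as the temperature grows. Equation (8) shows that few-spin observables converge even as $N\to\infty$, provided that $\epsilon\ln^4N\to0$.

### C. Interpretation of the limit

A passage at impact parameter $b$ produces a phase of order $J/(vb^2)$. Strong collisions therefore have a cross section of order $J/v$ and a rate of order $nJ$, whatever the speed. This familiar observation of impact theory accounts for the real part of $\psi$. It also means that no speed is large enough to justify replacing the coupling of point dipoles by its average.

The imaginary part of $\psi$ is a uniform coupling between all pairs. It agrees with the usual spatial average $4\pi(\mathcal D-1/3)/V$ only when $q=2/3$.

The exchange interaction enters Eq. (6) only through $\delta$. If $P_{ij}$ swaps two spins and $E_{ij}$ is the diagonal operator defined by Eq. (5), then

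$$
h_{ij}=E_{ij}+\tfrac12J_\perp P_{ij}-\tfrac14J_\perp,\qquad [P_{ij},E_{ij}]=0 .\tag{9}
$$

The averaged state commutes with $P_{ij}$, so a collision that is independent of the past acts on it exactly as an Ising collision would. This extends the known reduction of collective XXZ models to one-axis twisting [18] to mixed states outside the manifold of maximal total spin. The task of the proof is to establish the required independence, with errors small enough to be summed.

## III. Derivation of the high-temperature dynamics

We collect the properties of the motion in Sec. III A and treat one pair in Sec. III B. Sections III C and III D pass to many molecules.

Throughout this section we choose units with $V=J=1$. Then $\|h_{ij}\|\le1$, $\tau=Nt$ and $v=N/\epsilon\ge2$. We write $\ell=1+\ln v$, so that $\eta=\ell^2(\epsilon^{1/2}+v^{-1/3})$. Constants $c,C>0$ have the dependence stated in the theorem and may change from line to line.

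### A. Motion and close encounters

**Lemma 1.** The motion of each molecule has the following properties.

- **(M1)** Its position is uniform and independent of its Maxwellian velocity.
- **(M2)** The probability of a reflection or a redraw in a given interval of length $s$ is at most $Cvs$.
- **(M3)** The joint density of $\mathbf x(t)$ and $\mathbf x(t+s)$ is at most $C[1+(vs)^{-3}]$.
- **(M4)** Given the past up to time $t$, the law of the path after $t+s$ is within total variation distance $(1-c)^{\lfloor vs\rfloor}$ of the stationary law.

*Proof.* Unfolding the reflections gives a random flight on a torus with sides $2L_x,2L_y,2L_z$. The redrawing rule is unchanged, because the Maxwell law is even in each component. The product of the uniform and Maxwell laws is invariant, which gives (M1). Bounding the expected number of redraws and wall crossings gives (M2).

Condition on the redraw times in an interval of length $s$, and suppose there are $m$ of them. The displacement is Gaussian and independent of the starting point. By the Cauchy–Schwarz inequality, each component has standard deviation at least $cvs/\sqrt{m+1}$. Its density on the torus is thus at most $C[1+\sqrt{m+1}/(vs)]^3$. Since $m$ is Poisson with mean $\nu_0vs$, averaging gives (M3).

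For (M4), consider an interval of length $1/v$. With probability at least $c$ it contains exactly two redraws, one in its first third and one in its last. At the second redraw the position has density at least $c$, and the velocity is a fresh Maxwellian variable. The law at that moment therefore dominates a constant multiple of the stationary law, whatever the starting point. Free flight preserves this domination. Iterating over successive intervals (Doeblin's argument) gives (M4). ∎

Next we remove the singularity of $K$. A pair that comes within distance $r_0$ either starts within $2r_0$ or travels a distance $r_0$ while within $2r_0$. By (M1) and Markov's inequality, this happens during $[0,t]$ with probability at most $C(r_0^3+tvr_0^2)$. In particular exact collisions have probability zero, so the evolution (1) is well defined.

We set $r_0=1/v$ and $K_0=K\,\mathbf 1_{\{r>r_0\}}$. Summing over pairs, the replacement of $K$ by $K_0$ changes $\bar\rho(t)$ by at most $C(1+\tau)\epsilon$ in trace norm. This is within both bounds of the theorem, so we use $K_0$ from now on. It satisfies

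$$
\sup_{\mathbf x\in\Lambda}\int_\Lambda|K_0(\mathbf x-\mathbf x')|\,d^3x'\le C\ell .\tag{10}
$$

### B. The phase accumulated by two molecules

Let $\mathbf r=\mathbf x_1-\mathbf x_2$, $\mathbf u=\dot{\mathbf r}$, and $\Phi(w)=\int_0^wK_0(\mathbf r(s))\,ds$.

**Lemma 2.** For $|a|\le2$ and $w>0$,

$$
\big|\mathbb E\,e^{ia\Phi(w)}-1-w\psi(a)\big|\le C\ell^2\big(w^2+wv^{-1/3}+v^{-1}\big).\tag{11}
$$

*Proof.* We have

$$
\mathbb E\,e^{ia\Phi(w)}-1=\int_0^w\Xi(s)\,ds,\qquad \Xi(s)=ia\,\mathbb E\big[K_0(\mathbf r(s))\,e^{ia\Phi(s)}\big].
$$

Put $\lambda=v^{-1/3}$ and $t_0=\lambda/v$, and note that $1/(v\lambda^2)=\lambda$. By Eq. (10), $|\Xi|\le C\ell$, so times $s<t_0$ contribute at most $C\ell/v$ to the left side of Eq. (11). It remains to show that

$$
\Xi(s)=\psi(a)+O\big(\ell^2(w+\lambda)\big),\qquad t_0\le s\le w .\tag{12}
$$

*Step 1: earlier encounters.* Condition on the path of molecule 1 and apply (M3) and Eq. (10) to molecule 2. This gives

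$$
\mathbb E\,|K_0(\mathbf r(s))K_0(\mathbf r(s-s'))|\le C\ell^2[1+(vs')^{-3}].
$$

Integrate over $t_0<s'<s$. Discarding the part of $\Phi(s)$ accumulated before $s-t_0$ thus changes $\Xi$ by at most $C\ell^2(w+\lambda)$.

*Step 2: straight paths.* By (M2), molecule 2 fails to fly freely during $[s-t_0,s]$ with probability at most $C\lambda$. This event is independent of $\mathbf x_1(s)$, so by Eq. (10) its contribution is at most $C\ell\lambda$. The same holds with the molecules exchanged. Up to the allowed error, (M1) now gives

$$
\Xi(s)\simeq ia\,\mathbb E_{\mathbf u}\!\int p(\mathbf r)K_0(\mathbf r)\,e^{ia\Psi_{t_0}}\,d^3r,\qquad \Psi_{t_0}=\int_0^{t_0}K_0(\mathbf r-\mathbf us')\,ds'.\tag{13}
$$

Here $p(\mathbf r)=\prod_{\mu=x,y,z}\max(L_\mu-|r_\mu|,0)$ is the density of $\mathbf r$. It obeys $0\le1-p\le\min(1,Cr)$.

*Step 3: separating the shape dependence.* Write $e^{ia\Psi}=1+(e^{ia\Psi}-1)$ in Eq. (13). The principal value of $K$ has Fourier transform $4\pi(k_z^2/k^2-1/3)$, and $K$ has zero mean on spheres. Parseval's identity therefore gives, for the first term,

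$$
\int pK_0\,d^3r=4\pi\big(\mathcal D-\tfrac13\big)+O(r_0).\tag{14}
$$

In the second term we replace $p$ by $1$ on all of $\mathbb R^3$. The region $r<\lambda$ costs at most $C\lambda$. For $r\ge\lambda$ we use $|e^{ia\Psi}-1|\le2|\Psi|$ and

$$
\int_{r\ge\lambda}|K_0(\mathbf r)K_0(\mathbf r-\mathbf y)|\,d^3r\le C\ell\lambda^{-3}\quad\text{for all }\mathbf y .
$$

This follows from $|K_0(\mathbf r)|\le2\lambda^{-3}$ where $|\mathbf r-\mathbf y|\le1$, and from the Cauchy–Schwarz inequality elsewhere. The cost is $C\ell t_0\lambda^{-3}=C\ell\lambda$.

We also replace $t_0$ by $\infty$ in this term. The cost is at most

$$
C\int_{t_0}^\infty\mathbb E\,Q(\mathbf us')\,ds',\qquad Q(\mathbf y)=\int|K_0(\mathbf r)K_0(\mathbf r-\mathbf y)|\,d^3r .
$$

With $R=vs'\ge\lambda$, the vector $\mathbf us'$ has density at most $CR^{-3}$. Split $|K_0|$ at radius $R$. The inner part has $L^1$ norm at most $C\ln(R/r_0)$. The outer part has supremum and squared $L^2$ norm at most $CR^{-3}$. Hence

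$$
\mathbb E\,Q(\mathbf us')\le C[1+\ln(R/r_0)]^2R^{-3},
$$

and the cost is at most $C\ell^2/(v\lambda^2)=C\ell^2\lambda$.

*Step 4: the collision integral.* Fix $\mathbf u\neq0$ and write $\mathbf r=\mathbf b+\zeta\hat{\mathbf u}$ with $\mathbf b\perp\mathbf u$. Since $\partial_\zeta\Psi_\infty=K_0/|\mathbf u|$, the integral over $\zeta$ is elementary:

$$
ia\int K_0\,(e^{ia\Psi_\infty}-1)\,d^3r=|\mathbf u|\int\big(e^{ia\Phi_{\mathbf b}}-1-ia\Phi_{\mathbf b}\big)\,d^2b,\qquad \Phi_{\mathbf b}=\frac1{|\mathbf u|}\int_{-\infty}^{\infty}K_0\,d\zeta .\tag{15}
$$

The left side converges absolutely because $Q(\mathbf us')$ is integrable over $s'>0$.

For $b>r_0$ the cutoff plays no role, and direct integration gives

$$
\Phi_{\mathbf b}=-\frac{2\sin^2\alpha\,\cos2\varphi}{|\mathbf u|\,b^2},
$$

where $\varphi$ is the azimuth of $\mathbf b$ measured from the projection of the $z$ axis. A quarter turn reverses $\Phi_{\mathbf b}$, so only $\cos(a\Phi_{\mathbf b})-1$ survives. We use

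$$
\int_0^\infty[1-\cos(A/b^2)]\,b\,db=\frac\pi4|A|,\qquad\int_0^{2\pi}|\cos2\varphi|\,d\varphi=4 .
$$

This region then contributes $-2\pi|a|\sin^2\alpha+O(|\mathbf u|r_0^2)$.

For $b<r_0$, the term $e^{ia\Phi_{\mathbf b}}-1$ contributes $O(|\mathbf u|r_0^2)$. The remaining term is $-ia$ times the integral of $K$ over an infinite cylinder of radius $r_0$ with its inscribed ball removed. Since $K=-2P_2(\cos\theta)/r^3$, the addition theorem for Legendre polynomials evaluates this integral as

$$
2\pi P_2(\cos\alpha)\int_{-1}^1P_2(\mu)\ln(1-\mu^2)\,d\mu=-\frac{4\pi}3P_2(\cos\alpha)=2\pi\sin^2\alpha-\frac{4\pi}3 .
$$

Now average over $\mathbf u$, using $\mathbb E|\mathbf u|r_0^2\le C/v$, and add $ia$ times Eq. (14). The main terms sum to

$$
4\pi ia\big(\mathcal D-\tfrac13\big)-ia\big(2\pi q-\tfrac{4\pi}3\big)-2\pi q|a|=\psi(a).
$$

This proves Eq. (12). ∎

### C. Many molecules over a short period

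We label pairs by $\beta=\{i,j\}$. Let $\mathcal L=\sum_\beta\mathcal L_\beta$, where $\mathcal L_\beta$ multiplies the operator $|\sigma\rangle\langle\sigma'|$ by $\psi\big(E(\sigma_i,\sigma_j)-E(\sigma_i',\sigma_j')\big)$. Equation (6) then reads

$$
\operatorname{tr}[A\rho_\infty(t)]=\operatorname{tr}[(e^{t\mathcal L}A)\rho_0].
$$

The function $e^{t\psi(a)}$ is the characteristic function of a shifted Cauchy variable. Thus $e^{t\mathcal L}$ is an average of unitary conjugations and does not increase the operator norm. Also $\|\mathcal L_\beta\|\le C$, since $E_\beta$ has at most three distinct eigenvalues. Finally, $\mathcal L_\beta A=0$ if $\beta$ does not meet the support of $A$.

Put $w_0=(Nv)^{-1/2}$ and fix a period $w\in[w_0/2,w_0]$. Then

$$
Nw\le\epsilon^{1/2},\qquad \frac1{vw}\le2\epsilon^{1/2}.\tag{16}
$$

A period is long compared with a crossing of the box and short compared with the interaction time. Let $g=C_1\ell/v$, with $C_1$ large enough that $(1-c)^{\lfloor vg\rfloor}\le v^{-2}$ in (M4). We may assume $g<w$. Otherwise $\eta$ is bounded below by a constant and the theorem is trivial.

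**Lemma 3.** Let $\rho_m=\bar\rho(mw)$. For any operator $A$ supported on a set $I$ of $k$ molecules,

$$
\big|\operatorname{tr}[A\rho_{m+1}]-\operatorname{tr}[(e^{w\mathcal L}A)\rho_m]\big|\le Ck^2\,Nw\,\eta\,\|A\| .\tag{17}
$$

*Proof.* Measure time from $mw$. Let $\mathcal U^s$ be the Heisenberg evolution along given trajectories, and let $\mathcal U_\beta^s$ be the evolution with only the pair $\beta$ interacting. Put $\Theta_\beta=\int_0^w|K_0(\mathbf r_\beta(s))|\,ds$.

*Step 1: reduction to single pairs.* We have

$$
\mathcal U^wA-A=\sum_{\beta\cap I\ne\emptyset}\int_0^wK_0(\mathbf r_\beta(s))\;\mathcal U^s\big(i[h_\beta,A]\big)\,ds .
$$

The same formula, with one term only, holds for $\mathcal U_\beta^w$. An operator $B$ supported on $I\cup\beta$ keeps that support under evolution by the pair $\beta$. Duhamel's formula therefore gives

$$
\|\mathcal U^sB-\mathcal U_\beta^sB\|\le2\|B\|\sum_{\beta'}\Theta_{\beta'},
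$$

where the sum runs over pairs $\beta'\ne\beta$ that meet $I\cup\beta$. Consequently

$$
\Big\|\mathcal U^wA-A-\sum_\beta(\mathcal U_\beta^wA-A)\Big\|\le4\|A\|\sum_{\beta,\beta'}\Theta_\beta\Theta_{\beta'} .\tag{18}
$$

There are at most $k(k+1)N^2$ terms on the right. In each, $\beta'$ contains a molecule outside $\beta$. Averaging over that molecule first and using Eq. (10) gives $\mathbb E\,\Theta_\beta\Theta_{\beta'}\le C\ell^2w^2$. The mean of Eq. (18) is thus at most $Ck^2N^2\ell^2w^2\|A\|$.

*Step 2: loss of memory.* The evolution by one pair is exactly

$$
\mathcal U_\beta^wA=e^{i\Phi_\beta h_\beta}Ae^{-i\Phi_\beta h_\beta},
$$

where $\Phi_\beta$ is the phase accumulated during the period. Omitting the initial time $g$ from $\Phi_\beta$ costs at most $C\ell g\|A\|$ on average.

The spin state at the start of the period is a function of the past trajectories. Given that past, (M4) shows that the remaining phase is within total variation distance $2v^{-2}$ of the stationary variable $\Phi(w-g)$. At a further cost $Cv^{-2}\|A\|$, we may therefore take this phase to be independent of the past. The random spin state is then replaced by its average $\rho_m$.

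*Step 3: reduction to Ising collisions.* The molecules are independent and identically distributed, and $\rho_0$ is permutation invariant. Hence $\rho_m$ commutes with $P_\beta$. By Eq. (9), for every real $\Phi$,

$$
e^{-i\Phi h_\beta}\rho_me^{i\Phi h_\beta}=e^{-i\Phi E_\beta}\rho_me^{i\Phi E_\beta}.
$$

Decompose $A$ using the spectral projections of $E_\beta$, whose eigenvalue differences are at most $2$, and apply Lemma 2. Together with Step 2, this shows that the pair $\beta$ contributes $w\operatorname{tr}[(\mathcal L_\beta A)\rho_m]$, up to an error

$$
C\ell^2(w^2+wv^{-1/3}+v^{-1})\|A\| .
$$

At most $kN$ pairs contribute.

Finally, Taylor's theorem and contractivity give

$$
\|e^{w\mathcal L}A-A-w\mathcal LA\|\le\tfrac12w^2\|\mathcal L^2A\|\le Ck^2N^2w^2\|A\| .
$$

The sum of all errors is at most $Ck^2Nw\,\ell^2[Nw+v^{-1/3}+(vw)^{-1}]\|A\|$. Equation (16) turns this into Eq. (17). ∎

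### D. Proof of the theorem

If $t<w_0$, either evolution changes the expectation of a $k$-spin operator by at most $CkN\ell w_0\|A\|\le Ck\eta\|A\|$, which suffices.

Otherwise write $t=Mw$ with $M=\lceil t/w_0\rceil$, and put $A_m=e^{(t-mw)\mathcal L}A$. Then

$$
\operatorname{tr}\big[A(\bar\rho(t)-\rho_\infty(t))\big]=\sum_{m=0}^{M-1}\Big(\operatorname{tr}[A_{m+1}\rho_{m+1}]-\operatorname{tr}[(e^{w\mathcal L}A_{m+1})\rho_m]\Big).\tag{19}
$$

Apply Lemma 3 with $k=N$, using $\|A_m\|\le\|A\|$ and $MNw=\tau$. This proves Eq. (7).

For Eq. (8), take $A=|\sigma\rangle\langle\sigma'|$ on the $k$ spins of $I$. For $s\le t$, the definition of $\mathcal L$ gives

$$
e^{s\mathcal L}A=c_s\,A\prod_{j\notin I}O_j .
$$

Here $|c_s|\le1$, and $O_j$ is the diagonal operator on spin $j$ with entries

$$
\exp\Big[s\sum_{i\in I}\psi\big(E(\sigma_i,\sigma_j)-E(\sigma_i',\sigma_j)\big)\Big].
$$

Since $\operatorname{Re}\psi\le0$, we have $\|O_j-1\|\le Ckt$.

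Expand the product in the operators $O_j-1$. There are at most $N^y/y!$ terms involving $y$ extra spins, each of norm at most $(Ckt)^y$. Apply Lemma 3 term by term, and use

$$
\sum_{y\ge0}(k+y)^2\frac{(Ck\tau)^y}{y!}\le k^2e^{4Ck\tau}.
$$

This bounds Eq. (19) by $Ck^2e^{4Ck\tau}\tau\eta$. Summing over the $4^k$ matrix elements proves Eq. (8). ∎

## IV. Dynamical probes of the hot gas

We now apply the theorem to Ramsey spectroscopy, in which all spins start along $x$. Formulas in this section refer to $\rho_\infty$, in the original units. By Eq. (8), the one- and two-spin quantities of the actual gas differ from them by at most $e^{C(1+\tau)}\eta$.

### A. Ramsey contrast

Let $X_i,Y_i,Z_i$ be Pauli operators, and define

$$
f_\pm=e^{t\psi(W\pm\delta/2)},\qquad F=\tfrac12(f_++f_-),\qquad G=\tfrac12(f_+-f_-).
$$

The traces in Eq. (6) factorize over spins, as in other solvable Ising problems [19]. They give $\langle Z_1\rangle=\langle Z_1Z_2\rangle=0$ and

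$$
\begin{aligned}
\langle S_1^+\rangle&=\tfrac12F^{N-1},&\langle S_1^+S_2^-\rangle&=\tfrac14\Big(\tfrac{|f_+|^2+|f_-|^2}2\Big)^{N-2},\\
\langle S_1^+Z_2\rangle&=\tfrac12GF^{N-2},&\langle S_1^+S_2^+\rangle&=\tfrac14e^{t\psi(2W)}\Big(\tfrac{f_+^2+f_-^2}2\Big)^{N-2}.
\end{aligned}\tag{20}
$$

The contrast is $\mathcal C=|F|^{N-1}$. In terms of the twisting and dephasing rates

$$
\chi=\frac{\pi(2\mathcal D-q)\,\delta}V,\qquad\Gamma=\frac{\pi q\,|\delta|}V,\tag{21}
$$

the case $W=0$ becomes

$$
\mathcal C(t)=e^{-(N-1)\Gamma t}\,|\cos\chi t|^{N-1}.\tag{22}
$$

For any $W$, taking $N\to\infty$ at fixed density gives a pure exponential:

$$
\mathcal C(t)=\exp\big[-\pi q\,n\max(|\delta|,2|W|)\,t\big].\tag{23}
$$

For the hot gas, the inverse-density law for the coherence time is thus exact, with a known coefficient. In equilibrium at zero electric field, the decay rate is $(2\pi/3)\,n|J_\perp|$.

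### B. Entanglement

For $W=0$ the parity $\Pi=\prod_iX_i$ commutes with $H(t)$, so $\langle\Pi\rangle=1$ at every temperature. This yields a stabilizer witness of the type introduced in Ref. [20].

Divide the molecules into any two nonempty groups, with $i$ in the first and $j$ in the second. Write $\Pi=\Pi'\Pi''$ accordingly. Anticommutation gives

$$
\langle\Pi'\rangle^2+\langle Y_i\rangle^2\le1,\qquad\langle\Pi''\rangle^2+\langle Z_j\rangle^2\le1 .
$$

By the Cauchy–Schwarz inequality and convexity, every state separable across the division obeys $|\langle\Pi\rangle|+|\langle Y_iZ_j\rangle|\le1$. Equation (20), however, gives

$$
\langle Y_iZ_j\rangle=e^{-(N-1)\Gamma t}\sin\chi t\,\cos^{N-2}\chi t .\tag{24}
$$

Fix $N$ and a time with $0<|\chi|t<\pi/2$. It follows that $\bar\rho(t)$ is entangled across every bipartition at all sufficiently high temperatures. The violation is of order $1/N$ on the time scale $1/(nJ)$, so this witness is fragile in a large gas.

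If $W=\chi=0$, the Cauchy phases are symmetric about zero. Each pair then undergoes a mixture of the identity and conjugation by $Z_iZ_j$, so $\rho_\infty$ is fully separable. An equilibrium gas in a cube is an example. It loses contrast at the same asymptotic rate (23) as the entangled gas in a slab, so contrast decay alone does not certify entanglement.

### C. Spin squeezing

The squeezing parameter [21] is

$$
\xi^2=\frac{N\min_{\mathbf e\perp\langle\mathbf S\rangle}\operatorname{Var}(\mathbf e\cdot\mathbf S)}{|\langle\mathbf S\rangle|^2},\qquad\mathbf S=\sum_i\mathbf S_i .
$$

A value $\xi^2<1$ signals metrologically useful entanglement. Without dephasing, any nonzero twisting would produce it [22]. Collisions turn this into a threshold.

**Proposition.** If $\mathcal D\le3q/2$, then $\xi^2\ge1$ for all $N\ge2$, all couplings, and all times at which $\mathcal C>0$. If $\mathcal D>3q/2$, $W=0$ and $\delta\ne0$, then $\xi^2<1$ at sufficiently short positive times.

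*Proof.* The mean spin lies in the $xy$ plane. In the plane perpendicular to it, the covariance matrix of $2\mathbf S/\sqrt N$ is

$$
\Sigma=\begin{pmatrix}1+\Sigma_1&\Sigma_2\\\Sigma_2&1\end{pmatrix},\qquad\Sigma_2=(N-1)\,\mathcal C\operatorname{Im}(G/F),
$$

$$
\Sigma_1=2(N-1)\big[\langle S_1^+S_2^-\rangle-\operatorname{Re}\big(e^{-2i\phi}\langle S_1^+S_2^+\rangle\big)\big],\qquad\phi=\arg F^{N-1}.
$$

Equation (20) shows that $\Sigma_1\ge0$. Hence

$$
\xi^2=\lambda_{\min}(\Sigma)/\mathcal C^2\ge(1-|\Sigma_2|)/\mathcal C^2 .
$$

To obtain $\xi^2\ge1$ it suffices that $\mathcal C^{-1}-\mathcal C\ge(N-1)|\operatorname{Im}(G/F)|$. Since $\sinh[(N-1)y]\ge(N-1)\sinh y$ for $y\ge0$, it suffices in turn that

$$
1-|F|^2\ge|\operatorname{Im}(GF^*)|/|F| .\tag{25}
$$

Put $R=|f_+f_-|^{1/2}\le e^{-\Gamma t}$, $x=R|\sin\chi t|$ and $d=1-R^2$. The relative phase of $f_+$ and $f_-$ is $2\chi t$, so

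$$
\operatorname{Im}(GF^*)=R^2\sin\chi t\cos\chi t,\qquad|F|^2=\Big(\frac{|f_+|+|f_-|}2\Big)^2-x^2 .
$$

Because $|f_\pm|\le1$, we have $2R\le|f_+|+|f_-|\le1+R^2$. The lower bound gives $|F|\ge R|\cos\chi t|$, so the right side of Eq. (25) is at most $x$. The upper bound shows that the left side is at least $d-d^2/4+x^2$.

The condition $\mathcal D\le3q/2$ implies $|\chi|\le2\Gamma$. Therefore

$$
d=2R\sinh(\ln R^{-1})\ge2R\Gamma t\ge x .
$$

Since $d-d^2/4$ increases on $[0,1]$, the left side of Eq. (25) is at least $x+3x^2/4$. This proves the first claim.

For $W=0$ we have $\Sigma_1=O(t^2)$, and so

$$
\xi^2=1-(N-1)(|\chi|-2\Gamma)\,t+O(t^2).
$$

If $\mathcal D>3q/2$ and $\delta\ne0$, then $|\chi|>2\Gamma$. ∎

In thermal equilibrium $3q/2=1$, which is exactly the supremum of the demagnetizing factor. No box squeezes an equilibrium gas in this limit, and an infinitely thin slab sits on the threshold.

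Anisotropic motion changes this, because a passage along the field axis accumulates no net phase. Take $W=0$ and $\delta\ne0$, and let $N\to\infty$ at fixed density after the high-temperature limit. Write $\gamma=N\Gamma$, $\kappa=N\chi$ and $\mu=\kappa te^{-\gamma t}$. Then $\Sigma_2\to\mu$ and $\Sigma_1\to\mu^2$, so

$$
\xi^2(t)=e^{2\gamma t}\Big(\sqrt{1+\mu^2/4}-|\mu|/2\Big)^2\le\frac{e^{4\gamma t}}{\kappa^2t^2}.\tag{26}
$$

At $t=1/(2\gamma)$ this gives

$$
\xi^2\le\frac{4e^2q^2}{(2\mathcal D-q)^2}.\tag{27}
$$

Now let $T_x=T_y=T_\perp$. Bounding the Gaussian density of $u_z$ by its maximum in $q=\mathbb E[u_\perp^2/(u_\perp^2+u_z^2)]$ gives $q\le(\pi/2)\sqrt{T_\perp/T_z}$. In any fixed box, therefore,

$$
\min_t\xi^2=O(T_\perp/T_z)\qquad\text{as }T_\perp/T_z\to0 .\tag{28}
$$

Only the ratio of the temperatures matters. Any prescribed amount of squeezing is reached by choosing this ratio small and then $N$ large, and it persists at all sufficiently high temperatures with that ratio.

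## V. Future prospects

The theorem concerns the classical-path model of Sec. II A, which we have assumed rather than derived from quantum scattering. Physically, the model requires the collision radius $\sqrt{J/v}$ to exceed the de Broglie wavelength and the range of short-distance chemistry. It also requires collisions to be too slow to populate other internal states. For a given molecule, the last two conditions bound the temperature from above. Including recoil and loss would connect the result to the scattering treatments of Refs. [8,10].

Permutation invariance is needed only for the closed form. Without it, Step 3 of Lemma 3 is carried out with the spectral projections of $h_\beta$ in place of those of $E_\beta$. The resulting semigroup is still contractive, by the Trotter formula, so Eq. (7) holds for the corresponding master equation. This gives a controlled starting point for studying how exchange equilibrates differently prepared groups of molecules.

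Harmonic traps require a new argument, because their focusing violates (M3). Gases whose mean free path is shorter than the container also lie outside the theorem. Finally, the proposition concerns free Ramsey evolution, and we have not determined whether additional pulses can squeeze an equilibrium gas.

## VI. Conclusions

We have solved the dipolar XXZ dynamics of a hot gas of moving molecules, with an error bound for the full spin state and a bound for few-spin observables that is nearly independent of the particle number. Fast motion reduces the dynamics to one-axis twisting with pairwise dephasing, and neither rate depends on the temperature. Pinning is therefore unnecessary for generating entanglement. For $W=0$, spin squeezing survives precisely when $J_z\ne J_\perp$ and $\mathcal D>3q/2$, a condition on the container and on the directions of motion.
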